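\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dbl}{d_{\rm BL}}
\newcommand{\bi}{\mathbf i}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}

\title{\bf Fluctuations of outliers for deformed inhomogeneous random matrices: sharp sparsity, four moments and arbitrary spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

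\begin{document}
\maketitle

\begin{abstract}
We study the outliers of a Hermitian random matrix with independent entries and a symmetric stochastic variance profile $P$, deformed by a matrix of bounded rank. Geng, Liu and Zou found their fluctuations for Gaussian entries and deformations supported on finitely many coordinates, assuming $\sigma_*\log N\to0$, where $\sigma_*^2=\max P_{ij}$. We determine the fluctuations for arbitrary spike eigenvectors and for entries with uniformly integrable fourth powers. We assume only that $\sigma_*\to0$ and that the norm of the undeformed matrix stays below the outlier. This includes sub-Gaussian entries under the sharp condition $\sigma_*\sqrt{\log N}\to0$. The result holds on the scale $\langle\mu,(P+P^2)\mu\rangle^{1/2}$, where $\mu$ is the mass distribution of the spikes; this can be far smaller than $\sigma_*$. In particular, a flat spike gives the same Gaussian limit on the scale $N^{-1/2}$ for every such profile, while a localized spike can give a chi-square limit even for Gaussian entries. The main tool is a dimension-free concentration inequality for the resolvent on this scale.
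\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Deformed Wigner matrices}

Adding a matrix of bounded rank to a Wigner matrix does not change the semicircle law. However, each eigenvalue $a>1$ of the perturbation pulls one eigenvalue out of $[-2,2]$, to the location
\[
\rho_a=a+\frac1a .
\]
Such outliers were studied by F\"uredi and Koml\'os \cite{FK}. The threshold $a=1$ is the additive form \cite{Pe} of the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}.

The outliers fluctuate on the scale $N^{-1/2}$. Capitaine, Donati-Martin and F\'eral \cite{CDF} discovered that the limit depends on the law of the entries and on the eigenvectors of the perturbation; see also \cite{PRS,RS}. For general eigenvectors, Knowles and Yin \cite{KY1,KY2} described it by three ingredients: a shift caused by third moments, a compression of the noise to the spike directions, and an independent Gaussian matrix. These works concern mean-field matrices.

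\subsection{Inhomogeneous random matrices}

An inhomogeneous random matrix (IRM) has the form $H_N=(\sigma_{ij}W_{ij})$, where $P=(\sigma_{ij}^2)$ is symmetric and stochastic. Band matrices and weighted regular graphs are examples. Sparsity is measured by $\sigma_*=\max\sigma_{ij}$. For sub-Gaussian entries, $\sigma_*\sqrt{\log N}\to0$ implies $\|H_N\|\to2$, and this condition cannot be weakened in general \cite{ASTY}; see also \cite{BvH}. The following is known about deformations.

\begin{itemize}
\item[\bf(I)] {\bf Law of large numbers.} The BBP transition was proved for band matrices by Au \cite{Au}, and for general profiles in \cite{BCSvH} and by Geng, Liu and Zou \cite{GLZ}. Geng, He, Liu and Zou \cite{GHLZ} recently obtained it for arbitrary eigenvectors and non-symmetric entries, under sharp sparsity conditions for sub-Weibull tails and for $p\ge4$ moments.
\item[\bf(II)] {\bf Fluctuations.} The closest earlier result is \cite[Theorem 1.3]{GLZ}. It identifies the limit of the top outliers on the scale $\sigma_*$ when the entries are Gaussian, the deformation is supported on finitely many coordinates, and $\sigma_*\log N\to0$. Dense profiles with delocalized spikes of diverging strength are treated in \cite{BCH}. For statistics at the spectral edge see \cite{LZ1,LZ2}.
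\end{itemize}

The authors of \cite{GLZ} expected their fluctuation theorem to extend to sub-Gaussian entries, and their Question 2 asks for the fluctuations under the sharp sparsity condition. We answer the supercritical part of that question in the following stronger form.

\medskip
\noindent{\bf Question.} {\it If the undeformed matrix has no outliers, how do the outliers fluctuate for general entries and general spike eigenvectors, and on what scale?}

\subsection{Models and main results}

\begin{definition}\label{def}
Let $H_N=(\sigma_{ij}W_{ij})_{i,j=1}^N$ and $X_N=H_N+A_N$, subject to the following.
\begin{itemize}
\item[\bf(A1)] ({\bf Entries}) $W$ is real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$), and the $W_{ij}$, $i\le j$, are independent and centered. For $i\ne j$ we have $\E|W_{ij}|^2=1$, and also $\E W_{ij}^2=0$ if $\beta=2$. The family of all $|W_{ij}|^4$, over all $N,i,j$, is uniformly integrable. Put $\kappa=\sup\E|W_{ij}|^4$.
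\item[\bf(A2)] ({\bf Profile}) $\sigma_{ij}\ge0$, the matrix $P=(\sigma_{ij}^2)$ is symmetric and stochastic, and $\sigma_*\to0$.
\item[\bf(A3)] ({\bf Deformation}) $A_N=U\Lambda_NU^*$, where $r$ is fixed and $U$ is any deterministic $N\times r$ matrix with orthonormal columns, real if $\beta=1$. The real matrix $\Lambda_N=\diag(a_{1,N},\dots,a_{r,N})$ converges to $\Lambda_\infty=\diag(a_1,\dots,a_r)$, with $a_1\ge\dots\ge a_r$.
\end{itemize}
\end{definition}

Let $U_i$ be the $i$-th row of $U$. The \emph{spike mass} $\mu$ and the \emph{fluctuation scale} $s=s_N$ are
\begin{equation}\label{scale}
\mu_i=|U_i|^2,\qquad s^2=\langle\mu,P\mu\rangle+\|P\mu\|^2 .
\end{equation}
Since $\sum\mu_i=r$, we have $rN^{-1/2}\le s\le\sqrt2\,r\sigma_*$.

Fix $a>1$ such that $J=\{j:a_j=a\}=\{\ell+1,\dots,\ell+q\}$ is nonempty, and let $V$ consist of the columns of $U$ indexed by $J$. Let $W^{\rm G}$ be a GOE or GUE matrix independent of $H_N$, with $\E|W^{\rm G}_{ij}|^2=1$ off the diagonal and $\E(W_{ii}^{\rm G})^2=2/\beta$. Define
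\begin{equation}\label{Z}
H^{\rm G}_{ij}=\Big(\sum_{k\ge3}a^{2-2k}(P^k)_{ij}\Big)^{1/2}W^{\rm G}_{ij},\qquad
Z_N=V^*\Big(H_N+\frac{H_N^2-\E H_N^2}{a}+H^{\rm G}\Big)V .
\end{equation}
Let $\Theta$ be the matrix of third moments, $\Theta_{ij}=\E[H_{ij}|H_{ij}|^2]$; its norm is $O(\sigma_*)$. Eigenvalues are listed in decreasing order. For random vectors, $\dbl(\xi,\xi')$ is the supremum of $|\E f(\xi)-\E f(\xi')|$ over $1$-Lipschitz $f$ with $|f|\le1$.

\begin{theorem}[Fluctuations of outliers]\label{main}
Let $X_N$ be as in Definition \ref{def}. Suppose that for some $L\in[2,\rho_a)$,
\begin{equation}\label{hyp}
\pi_N:=\PP(\|H_N\|>L)\to0 .
\end{equation}
Then $Z_N/s_N$ is bounded in $L^2$, and there are deterministic Hermitian $q\times q$ matrices $D_N$ such that
\begin{equation}\label{mainlimit}
\dbl\bigg(\Big(\frac{\lambda_{\ell+j}(X_N)}{s_N}\Big)_{j=1}^q,\ \Big(\frac{\lambda_j\big(D_N+(1-a^{-2})Z_N\big)}{s_N}\Big)_{j=1}^q\bigg)\to0
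\end{equation}
and
\begin{equation}\label{center}
D_N=\diag(\rho_{a_{j,N}})_{j\in J}+\frac{a^2-1}{a^4}\,V^*\Theta V+o(\sigma_*).
\end{equation}
If $q=1$ and $\pi_N=o(s_N)$, one may take $D_N=\E\big[\lambda_{\ell+1}(X_N)\,\big|\,\|H_N\|\le L\big]$.
\end{theorem}

Negative outliers are covered by passing to $-X_N$. The next statement gives a condition for a Gaussian limit and shows that the scale is the right one.

\begin{proposition}\label{propZ}
In the setting of Definition \ref{def}, the following hold.
\begin{itemize}
\item[(i)] If $\|P\mu\|_\infty=o(s_N)$ and $\max_{i,j}\mu_iP_{ij}\mu_j=o(s_N^2)$, every subsequential limit law of $Z_N/s_N$ is centered Gaussian.
\item[(ii)] Let $r=1$. Suppose the entries are symmetrically distributed, and that $\E W_{ii}^2$ and $\Var|W_{ij}|^2$, $i\ne j$, are bounded away from zero. Then no subsequential limit of $Z_N/s_N$ is constant.
\end{itemize}
\end{proposition}

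\begin{remark}[Sparsity assumption]\label{remsparse}
By \cite[Section 3]{GHLZ}, $\|H_N\|\to2$ in probability in each of two cases. In the first, the entries have uniformly bounded $\psi_\alpha$ norms, $0<\alpha\le2$, and $\sigma_*(\log N)^{1/\alpha}\to0$. In the second, their $p$-th powers are uniformly integrable for some $p\ge4$ and $N\sigma_*^{p-2}=O(1)$. (There the diagonal is normalized by $\E W_{ii}^2=2/\beta$.) Theorem \ref{main} therefore applies to every $a>1$ in both regimes. For Gaussian entries, \cite{BvH} gives \eqref{hyp} as soon as $\sigma_*\sqrt{\log N}\le c(a)$. For symmetric sub-Gaussian entries with $\sigma_*\sqrt{\log N}\to0$ and $L>2$, the proof of \cite[Lemma 4.1]{GLZ} gives $\pi_N=O(N^{-1})=o(s_N)$.
\end{remark}

\begin{remark}[What is not covered]
We do not treat the critical and subcritical parts of \cite[Question 2]{GLZ}. Outside the setting of Proposition \ref{propZ}(ii) it can happen that $Z_N=o_\PP(s_N)$, for example when $r=q=1$, $U=e_1$ and the entries are random signs on a regular graph of large girth. In such cases the theorem gives only an upper bound on the fluctuations.
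\end{remark}

\subsection{Applications}

In Models 1 and 2 we assume the hypotheses of Theorem \ref{main}.

\medskip
\noindent{\bf Model 1: Spikes on finitely many coordinates.} Here we recover the limit of \cite[Theorem 1.3]{GLZ}, now for general entries, under \eqref{hyp}, and for any supercritical spike.

\begin{corollary}\label{corlocal}
Let $\Lambda_N=\Lambda_\infty$. Suppose that $U$ vanishes outside its first $r$ rows, which do not depend on $N$, and let $V_0$ be the first $r$ rows of $V$. Assume that $(H_{ij}/\sigma_*)_{i,j\le r}$ converges in law to $H_{\rm ID}$, and that the limits
\[
g_{ij}=\lim\frac1{\sigma_*^2}\Big(\sum_{k\ge2}a^{2-2k}(P^k)_{ij}-\delta_{ij}a^{-2}(P^2)_{ii}\Big),\qquad
h_i=\lim\frac1{a^2\sigma_*^2}\sum_yP_{iy}^2\big(\E|W_{iy}|^4-1\big)
\]
exist for $i,j\le r$. Then $\frac{a^2}{(a^2-1)\sigma_*}(\lambda_{\ell+j}(X_N)-\rho_a)_{j\le q}$ converges in law to the ordered eigenvalues of
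\[
V_0^*\Big(H_{\rm ID}+\big(\sqrt{g_{ij}}\,W^{\rm G}_{ij}\big)_{i,j\le r}+\diag\big(\sqrt{h_i}\,\mathcal N_i\big)\Big)V_0,
\]
where $H_{\rm ID}$, $W^{\rm G}$ and the standard normal variables $\mathcal N_i$ are independent.
\end{corollary}

\noindent{\bf Model 2: Flat spikes.} At the opposite extreme, the profile disappears from the limit.

\begin{corollary}\label{corflat}
If $A_N=auu^*$ with $|u_i|=N^{-1/2}$ for all $i$, then
\[
\sqrt N\,\big(\lambda_1(X_N)-D_N\big)\Longrightarrow\mathcal N\Big(0,\frac2\beta\big(1-a^{-2}\big)\Big).
\]
\end{corollary}

This applies to sub-Gaussian band matrices of any bandwidth $b\gg\log N$. The center cannot in general be replaced by $\rho_a$: by \eqref{center}, a nonzero third moment can shift it by order $b^{-1/2}$.

\medskip
\noindent{\bf Model 3: A profile with two scales.} Gaussian entries can produce a non-Gaussian simple outlier.

\begin{corollary}\label{corchi}
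Let $N$ be even, $W$ a GOE matrix and $A_N=ae_1e_1^*$. Let $P=(1-\epsilon)N^{-1}\mathbf 1\mathbf 1^t+\epsilon\Pi$, where $\Pi$ is the permutation matrix of $(1\,2)(3\,4)\cdots$ and $N^{-1/2}\ll\epsilon\ll1/\log N$. Then
\[
\epsilon^{-1}\big(\lambda_1(X_N)-D_N\big)\Longrightarrow\frac{a^2-1}{a^3}\,(\chi_1^2-1).
\]
\end{corollary}

Here $\sigma_*\sim\sqrt\epsilon$, so the limit on the scale $\sigma_*$ is zero.

\subsection{Method and structure}

We drop the index $N$ when convenient and write
\[
G(z)=(z-H)^{-1},\qquad F(z)=U^*G(z)U,\qquad m(z)=\frac{z-\sqrt{z^2-4}}2,\qquad \Omega=\{\|H\|\le L\}.
\]
The scale $s$ may be as small as $N^{-1/2}$ while $\sigma_*$ and $\pi$ decay arbitrarily slowly. Errors bounded by powers of $\sigma_*$ or $\pi$ are therefore too large. Our key estimate is directly on the scale $s$.

\begin{theorem}[Concentration]\label{conc}
Let $2\le L<L'$. There are $c,C>0$, depending only on $L,L',\kappa$, with the following property. Suppose $\sigma_*\le c$. Let $U\neq0$ be any deterministic matrix with $N$ rows, define $s$ by \eqref{scale}, and put $\pi=\PP(\Omega^c)$. If $(F',\Omega')$ is built from an independent copy of $H$, then for all $K>0$,
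\[
\PP\Big(\Omega\cap\Omega',\ \sup_{|z|\ge L'}\|F(z)-F'(z)\|_{\rm HS}>Ks\Big)\le C\big(K^{-2}+\pi\big).
\]
\end{theorem}

By Cauchy's estimate, this reduces the problem to fixed powers of $H$. Let $\mathcal W_j$ be the set of walks $\bi=(i_0,\dots,i_j)$ whose vertices are distinct, except that $i_0=i_j$ is allowed. Put
\[
H_\bi=H_{i_0i_1}\cdots H_{i_{j-1}i_j},\qquad
Y_j=\sum_{\bi\in\mathcal W_j}U_{i_0}^*U_{i_j}\,(H_\bi-\E H_\bi).
\]

\begin{theorem}[Resolvent expansion]\label{expansion}
Assume (A1)--(A3) and \eqref{hyp}, and let $L'>L$. There are deterministic functions $\bar F=\bar F_N$, analytic in $|z|>L$ and satisfying $\bar F(\bar z)=\bar F(z)^*$, such that uniformly in $|z|\ge L'$,
\[
F=\bar F+\sum_{j\ge1}m^{j+1}Y_j+o_\PP(s),\qquad \bar F=mI+m^4\,U^*\Theta U+o(\sigma_*).
\]
\end{theorem}

\noindent{\bf Comparison with earlier arguments.} The proof in \cite{GLZ} expands traces of powers of order $1/\sigma_*$ in ribbon graphs. We expand only fixed powers. This part draws on the relation between Chebyshev polynomials and non-backtracking walks \cite{FS}, on the walk counting of \cite{AZ}, and on de Jong's central limit theorem \cite{dJ}. The reduction of outliers to $F$ is standard \cite{BGN,PRS,KY1}. The appendix follows \cite{HT} in allowing polynomial losses in $1/|\Im z|$. The new ingredient is the self-normalized Efron--Stein argument behind Theorem \ref{conc}.

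Section \ref{sec2} analyzes fixed powers and proves a central limit theorem for the $Y_j$. Section \ref{sec3} proves Theorem \ref{conc}. Section \ref{sec4} proves the remaining statements.

\section{Walks and graph expansions}\label{sec2}

In this section (A1)--(A3) are in force, and constants may depend on $r$, $\kappa$, $L$ and the lengths of the walks considered.

\subsection{Graph sums}

Put $\varsigma_k=\|Pe_k\|$. Since $P$ is symmetric and stochastic, $\|P\|\le1$ and
\begin{equation}\label{basic}
\max_jP_{jk}\le\varsigma_k\le\sigma_*,\qquad
\langle\mu,P^n\mu\rangle\le s^2\quad(n\ge1),\qquad
\sum_k\mu_k^2(P_{kk}+\varsigma_k^2)\le s^2 .
\end{equation}
The last sum is the diagonal part of $\langle\mu,(P+P^2)\mu\rangle$. Below, a loop and a pair of parallel edges count as cycles.

\begin{lemma}\label{graph}
Let $\Gamma$ be a connected multigraph with marked vertices $\va,\vb$. If $\va\ne\vb$, put ${\rm ex}(\Gamma)=|E(\Gamma)|-|V(\Gamma)|+1$. If $\va=\vb$, assume that $\va$ lies on a cycle and put ${\rm ex}(\Gamma)=|E(\Gamma)|-|V(\Gamma)|$. Then
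\[
\sum_{\iota:V(\Gamma)\to[N]}\mu_{\iota(\va)}\mu_{\iota(\vb)}\prod_{\{x,y\}\in E(\Gamma)}P_{\iota(x)\iota(y)}\le s^2\sigma_*^{2\,{\rm ex}(\Gamma)} .
\]
\end{lemma}

\begin{proof}
Extend a path from $\va$ to $\vb$ to a spanning tree or, if $\va=\vb$, extend a cycle through $\va$ to a connected spanning unicyclic graph. Bound each of the other ${\rm ex}(\Gamma)$ edges by $\sigma_*^2$ and sum out unmarked leaves one at a time. What remains is $\langle\mu,P^n\mu\rangle$ or its diagonal part, for some $n\ge1$.
\end{proof}

For $\bi\in\mathcal W_j$ put $w(\bi)=(\mu_{i_0}P_{i_0i_1}\cdots P_{i_{j-1}i_j}\mu_{i_j})^{1/2}$, so that $\sum_\bi w(\bi)^2\le s^2$. The only walks in $\bigcup_j\mathcal W_j$ that repeat an edge are the closed walks of length two. Hence $H_\bi-\E H_\bi$ is centered in each of its edge variables separately. Walks with different edge sets give orthogonal terms, and at most $2j$ walks in $\mathcal W_j$ share an edge set. Therefore, with $C$ independent of $j$,
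\begin{equation}\label{Ybound}
\|Y_j\|_{L^2}\le C\sqrt j\,s,\qquad Y_1=U^*HU,\qquad Y_2=U^*(H^2-\E H^2)U+O_{L^2}(\sigma_*s).
\end{equation}
For the last relation, the omitted terms contain a diagonal entry of $H$, and their total variance is at most $C\sum\mu_iP_{ii}P_{ij}\mu_j$.

\subsection{Expansion of a fixed power}

Define $c_{kj}$ by $m(z)^{j+1}=\sum_kc_{kj}z^{-k-1}$. It counts the $(j+1)$-tuples of rooted plane trees with $(k-j)/2$ edges in total. Since $m(2)=1$, we have $c_{kj}\le2^{k+1}$. Put
\[
\hat H_{ij}=H_{ij}1_{\{|H_{ij}|\le L\}},\qquad \bar M_k=\E\,U^*\hat H^kU.
\]

\begin{proposition}\label{power}
For every fixed $k\geq0$,
\[
U^*\hat H^kU=\bar M_k+\sum_{j=1}^kc_{kj}Y_j+o_{L^2}(s),\qquad
\bar M_k=c_{k0}I+c_{k3}U^*\Theta U+O(\sigma_*^2).
\]
\end{proposition}

\begin{proof}
Group the walks of length $k$ by their \emph{shape}, the pattern of coincidences among their vertices. A shape has an underlying connected graph, possibly with loops, endpoints $\va,\vb$, and edge multiplicities $n_e$. Its contribution is $\sum_\iota U_{\iota(\va)}^*U_{\iota(\vb)}\prod_eh_e$, summed over injective labelings. Here, if $\iota(e)=\{i,j\}$, then $h_e$ is a product of $n_e$ factors $\hat H_{ij}$ or $\hat H_{ji}$. By (A1),
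\begin{equation}\label{table}
|\E h_e|\le CP_{ij}\begin{cases}1,&n_e=2,\\ \sigma_*,&n_e=3,\\ \sigma_*^2,&\text{otherwise},\end{cases}
\qquad
\E|h_e-\E h_e|^2\le\begin{cases}CP_{ij},&n_e=1,\\ CP_{ij}^2,&n_e=2,\\ o(1)P_{ij}^2,&n_e\ge3.\end{cases}
\end{equation}
The $o(1)$ is uniform, because $\E|\hat H_{ij}|^5\le P_{ij}^2(\kappa M\sigma_*+L\,\E|W_{ij}|^41_{\{|W_{ij}|>M\}})$ for every $M$. Write each $h_e$ as its mean plus a centered part, expand the product, and let $\mathcal D$ be the set of edges carrying the centered part.

\smallskip
\noindent{\bf Step 1: Negligible terms.} Let $\mathcal D\ne\emptyset$. First sum over the labels of vertices not incident to $\mathcal D$. The resulting terms are orthogonal unless their edge sets $\iota(\mathcal D)$ agree, and boundedly many share an edge set. Form a connected multigraph $\Gamma$ from two copies of the graph of the shape by identifying corresponding vertices incident to $\mathcal D$. Keep both copies of every edge, except that an edge $e\in\mathcal D$ with $n_e=1$ is kept once. By \eqref{table}, the squared $L^2$ norm of the contribution is at most
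\[
C\sum_{\iota:V(\Gamma)\to[N]}\big(\mu_{\iota(\va)}\mu_{\iota(\vb)}\mu_{\iota(\va')}\mu_{\iota(\vb')}\big)^{1/2}\prod_{\{x,y\}\in E(\Gamma)}P_{\iota(x)\iota(y)},
\]
where primes denote the second copy. There is an additional factor $o(1)$ unless
\begin{equation}\label{mult}
n_e\le2\ \text{ for }e\in\mathcal D,\qquad n_e=2\ \text{ for }e\notin\mathcal D .
\end{equation}
We check that Lemma \ref{graph} always applies. The contribution is then $o_{L^2}(s)$ unless \eqref{mult} holds and ${\rm ex}(\Gamma)=0$, in which case we say that it survives.

\emph{Case $\va\ne\vb$.} Use the arithmetic-geometric mean inequality and mark $\va,\vb$ or $\va',\vb'$. In a surviving term $\Gamma$ is a tree. So the shape is a tree and $n_e=1$ on $\mathcal D$. The edges of odd multiplicity form the path from $\va$ to $\vb$, and $\mathcal D$ is this path.

\emph{Case $\va=\vb$, not incident to $\mathcal D$.} Mark $\va\ne\va'$. A surviving term would be a closed walk on a tree crossing some edge exactly once, which is impossible.

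\emph{Case $\va=\vb$, incident to $e\in\mathcal D$.} If $n_e\ge2$, the doubled edge $e$ gives a cycle of $\Gamma$ through $\va$. In a surviving term this is the only cycle. So the shape is a tree, all multiplicities are two, and $\mathcal D=\{e\}$. If $n_e=1$, then $e$ is not a bridge, so it lies on a cycle through $\va$. In a surviving term this is the only cycle and $n_{e'}=1$ for all $e'\in\mathcal D$. The edges of odd multiplicity form a subgraph with even degrees, so $\mathcal D$ is this cycle.

\smallskip
\noindent{\bf Step 2: Surviving terms.} In each surviving term the steps along $\mathcal D$ form a walk in some $\mathcal W_j$, and an excursion around a plane tree is inserted at each of its $j+1$ times. Conversely, each of the $c_{kj}$ choices of trees occurs exactly once for the open and once for the closed walks of $\mathcal W_j$. For $x\ne y$ we have $\E|\hat H_{xy}|^2=P_{xy}(1+O(\sigma_*^2))$, and injectivity removes boundedly many terms from each row sum. So the sum over the labels of the trees is $1+O(\sigma_*^2)$, uniformly.

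Replace this factor by $1$, replace $\hat H_{xy}-\E\hat H_{xy}$ by $H_{xy}$, and replace $|\hat H_{xy}|^2-\E|\hat H_{xy}|^2$ by $|H_{xy}|^2-P_{xy}$. The last two changes have $L^2$ norms $o(\sigma_{xy})$ and $o(P_{xy})$ by uniform integrability. By the orthogonality used for \eqref{Ybound}, the total error is $o_{L^2}(s)$. What is left is $\sum_jc_{kj}Y_j$.

\smallskip
\noindent{\bf Step 3: The mean.} Let $\mathcal D=\emptyset$. Bound $|U_{\iota(\va)}||U_{\iota(\vb)}|$ by $(\mu_{\iota(\va)}+\mu_{\iota(\vb)})/2$ and sum along a spanning tree. By \eqref{table}, a shape contributes $O(\sigma_*^2)$ unless it is a tree with all multiplicities two, apart from at most one equal to three. The $c_{k0}$ trees without a triple edge each give $I+O(\sigma_*^2)$. A single triple edge must join $\va$ to $\vb$, and trees are then inserted at four times. Each of these $c_{k3}$ shapes gives $U^*\Theta U+O(\sigma_*^2)$.
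\end{proof}

\subsection{Long walks are Gaussian}

Call a walk in $\mathcal W_j$ \emph{long} if $j\ge3$. If $\|P\mu\|_\infty=o(s)$, we may also declare the open walks of length two to be long. All other walks are \emph{short}.

Fix $n$ and Hermitian $r\times r$ matrices $B_1,\dots,B_n$, real if $\beta=1$. Write $s^{-1}\sum_{j\le n}\tr(B_jY_j)=y+\tilde y$, where $y$ collects the short walks and $\tilde y$ the long ones. Both are real.

\begin{proposition}\label{clt}
With either convention, and with $\mathcal N$ an independent standard normal variable,
\[
\dbl\big((y,\tilde y),\,(y,(\E\tilde y^2)^{1/2}\mathcal N)\big)\to0 .
\]
The variables $y^2$ and $\tilde y^2$ are uniformly integrable. For $j\ge3$ the variables $\tr(B_jY_j)$ are uncorrelated, and
\begin{equation}\label{variance}
\E\big(\tr B_jY_j\big)^2=\frac2\beta\sum_{x,x'}|(UB_jU^*)_{xx'}|^2(P^j)_{xx'}+O(\sigma_*^2s^2).
\end{equation}
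\end{proposition}

\begin{proof}
Two walks of length at least three are correlated only if they have the same edges. Then either they agree up to reversal, or they traverse the same cycle from different starting points. Pairs of the second kind contribute $O(\sigma_*^2s^2)$, by Lemma \ref{graph} with the two starting points marked. Pairs of the first kind give the main term of \eqref{variance}, with $P^j$ restricted to walks in $\mathcal W_j$. Any other walk of length $j$, viewed as a multigraph with $j$ edges and marked endpoints, has ${\rm ex}\ge1$. This proves \eqref{variance}.

Truncating the $W_{ij}$ at a constant $M$ and recentering changes them by a uniformly small amount in $L^4$ when $M$ is large. By orthogonality it changes $y$ and $\tilde y$ by a uniformly small amount in $L^2$. It is thus enough to prove the convergence, and the boundedness of all moments, for bounded centered entries. Their variances play no role below.

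We use the following form of the Cauchy--Schwarz inequality, obtained by summing one variable at a time. If each summation variable occurs in at least two of the nonnegative functions $w_1,\dots,w_b$, then
\begin{equation}\label{CS}
\sum\prod_lw_l\le\prod_l\|w_l\|_{\ell^2}.
\end{equation}
For long walks and $0<t<j$ we also have
\begin{equation}\label{slice}
\max_x\sum_{\bi:\,i_t=x}w(\bi)^2\le\max_x\,(P^t\mu)_x(P^{j-t}\mu)_x=o(s^2),
\end{equation}
because $\|P\mu\|_\infty\le s$ and $\|P^u\mu\|_\infty\le\sigma_*s$ for $u\ge2$.

Expand $\E[y^b\tilde y^c]$ as a sum over tuples of $b$ short and $c$ long walks. Expand $\E[y^b]\,\E[\mathcal N^c](\E\tilde y^2)^{c/2}$ as a sum over the same tuples and over pairings of the long walks. In both sums a term is at most $C\prod(w(\bi)/s)$, and it vanishes unless every edge is used by at least two walks. In that case every vertex lies on at least two walks. Applying \eqref{CS} to each coincidence pattern shows that both sums are bounded.

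Suppose that an interior vertex $i_t$, $0<t<j$, of a long walk lies on at least three walks. Fix its label, apply \eqref{CS} to the other variables, bound the factor of that long walk by \eqref{slice}, and apply \eqref{CS} to the last variable. Such patterns contribute $o(1)$.

In the remaining patterns, each interior vertex of a long walk lies on exactly one other walk. Every edge of a long walk has an interior endpoint, and consecutive edges share one. So a single other walk uses all its edges, and no third walk uses any. This partner is long, and by symmetry the two edge sets are equal. The long walks are thus matched, no other pairing contributes, and by independence the tuple contributes equally to both sums. Hence all mixed moments agree up to $o(1)$.

Finally, martingale differences satisfy $\|\sum d_i\|_{L^b}^2\le(b-1)\sum\|d_i\|_{L^b}^2$ for $b\ge2$ \cite{Rio}. Each term of $y$ involves at most two edges, so two applications give $\|y\|_{L^b}\le Cb$. Any subsequential limit of $(y,(\E\tilde y^2)^{1/2}\mathcal N)$ is therefore determined by its moments, and the claim follows.
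\end{proof}

\section{Upper bound estimates}\label{sec3}

In this section we prove Theorem \ref{conc}. Fix $L<L_1<L_2<L'$. Constants depend only on these numbers and $\kappa$. Unless stated otherwise, $z$ lies on the circle $|z|=L_2$. Let $\nu$ be the uniform probability measure on this circle, and write $\|f\|_\nu^2=\int\|f(z)\|^2d\nu$, with the Euclidean or Hilbert--Schmidt norm inside.

We need a preliminary estimate on the scale $\sigma_*$, proved in Appendix \ref{app}.

\begin{lemma}\label{iso}
For every $L''>L$ and all deterministic unit vectors $u,u'$,
\[
\E\Big[1_\Omega\sup_{|z|\ge L''}|u^*G(z)u'-m(z)u^*u'|\Big]\le C(L,L'',\kappa)\,\sigma_* .
\]
\end{lemma}

\subsection{Removing one vertex}\label{sec31}

Let $H^{(k)}$ be the minor of $H$ without row and column $k$, and let $G^{(k)}$ be its resolvent. Both are padded with zeros. A superscript $(k)$ means that a quantity is computed from $G^{(k)}$, and $\E_k$ is the expectation conditional on $H^{(k)}$. We apply the Efron--Stein inequality (see \cite{BLM}) to the independent blocks $(H_{kj})_{j\le k}$. For $g$ with values in a Hilbert space and any functions $g_k$ of $H^{(k)}$, it gives
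\begin{equation}\label{ES}
\E\|g-\E g\|^2\le\sum_k\E\|g-g_k\|^2 .
\end{equation}

Let $\vartheta$ equal $1$ on $(-\infty,L]$, equal $0$ on $[L_1,\infty)$, and be linear in between. Put $\chi=\vartheta(\|H\|)$ and $\chi_k=\vartheta(\|H^{(k)}\|)\ge\chi$. Any product containing a vanishing cutoff is understood to be zero.

\begin{lemma}\label{cutoff}
$\sum_k\E(\chi_k-\chi)^2\le C\pi$.
\end{lemma}

\begin{proof}
Let $H\psi=\lambda\psi$ with $\|\psi\|=1$ and $|\lambda|=\|H\|$. Then $\psi^*H^{(k)}\psi=\lambda-(2\lambda-H_{kk})|\psi_k|^2$, so $\|H^{(k)}\|\ge(1-3|\psi_k|^2)\|H\|$. Since $\vartheta((1-t)x)-\vartheta(x)\le Ct$ for all $x,t\ge0$, we get $\sum_k(\chi_k-\chi)\le C$. All terms vanish on $\Omega$.
\end{proof}

Put $T_{ij}=|G_{ij}|^2$. On $\{\chi>0\}$ we have $\|G\|\le(L_2-L_1)^{-1}$ and $\Re(zG_{kk})\ge1/2$, so $|G_{kk}|\asymp1$. The row and column sums of $T$ are bounded, and hence so is $\|T\|$. The same upper bounds hold for $G^{(k)}$ and $T^{(k)}$ on $\{\chi_k>0\}$. With $h_k$ the $k$-th column of $H$, the Schur complement formulas read
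\begin{equation}\label{schur}
G_{ij}=G^{(k)}_{ij}+\frac{G_{ik}G_{kj}}{G_{kk}},\qquad
G_{ik}=G_{kk}(G^{(k)}h_k)_i\ \ (i\ne k),\qquad
\frac1{G_{kk}}=z-H_{kk}-h_k^*G^{(k)}h_k .
\end{equation}
For vectors $u_j$, $j\ne k$, depending only on $H^{(k)}$,
\begin{equation}\label{linear}
\E_k\Big|\sum_{j\ne k}H_{kj}u_j\Big|^2=\sum_{j\ne k}P_{kj}|u_j|^2,\qquad
\E_k\Big|\sum_{j\ne k}H_{kj}u_j\Big|^4\le C\Big(\sum_{j\ne k}P_{kj}|u_j|^2\Big)^2 .
\end{equation}

\begin{lemma}\label{offdiag}
Let $y_i=\sum_{k\ne i}T_{ik}\mu_k$. For each $z$ we have $\E\chi^2\|y\|^2\le Cs^2$.
\end{lemma}

\begin{proof}
Let $\Phi<\infty$ be the maximum of $\E\chi^2\|y\|^2$ over all principal submatrices of $H$, with $\chi$ and $y$ computed from the submatrix. We work in a maximizing submatrix. The preceding identities and upper bounds remain valid there, and $\E\chi_k^2\|y^{(k)}\|^2\le\Phi$ for all $k$.

Define vectors $b^k$ and $\bar b^k$ by $b_i^k=T_{ik}1_{\{i\ne k\}}$ and $\bar b^k=T^{(k)}Pe_k$. By \eqref{schur} and \eqref{linear},
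\begin{equation}\label{b1}
\E_k[\chi^2b_i^k]\le C\chi_k^2\bar b_i^k,\qquad
\|\bar b^k\|\le C\varsigma_k\ \text{ on }\{\chi_k>0\},\qquad
\E\chi^2\|b^k\|^2\le C\varsigma_k^2 .
\end{equation}
On $\{\chi>0\}$ we have $\|b^k\|\le C$. There the first identity in \eqref{schur} gives, for $i\ne k$,
\begin{equation}\label{b2}
y_i\le2y_i^{(k)}+Cb_i^k(\mu_k+y_k),\qquad
y_i^{(k)}\le2y_i+Cb_i^ky_k,\qquad
\bar b_i^k\le2(TP)_{ik}+C\varsigma_kT_{ik}.
\end{equation}
The last inequality and \eqref{basic} imply $\|\sum_k\mu_k\bar b^k\|\le Cs$ on $\{\chi>0\}$.

Since $y=\sum_k\mu_kb^k$, the first inequality in \eqref{b2} and \eqref{b1} yield
\[
\Phi\le C\sum_k\mu_k\,\E\chi_k^2\langle y^{(k)},\bar b^k\rangle+C\sum_k\E\chi^2\mu_k(\mu_k+y_k)\|b^k\|^2 .
\]
The second sum is at most $Cs^2+Cs\sqrt\Phi$, by \eqref{b1}, \eqref{basic} and Cauchy--Schwarz. In the first sum write $\chi_k^2\le\chi^2+2\chi_k(\chi_k-\chi)$. On $\{\chi>0\}$, the second inequality in \eqref{b2} gives
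\[
\sum_k\mu_k\langle y^{(k)},\bar b^k\rangle\le2\Big\langle y,\sum_k\mu_k\bar b^k\Big\rangle+C\sum_k\mu_k\varsigma_ky_k\le Cs\|y\| .
\]
So the part containing $\chi^2$ is at most $Cs\sqrt\Phi$. By Lemma \ref{cutoff}, the other part is at most
\[
C\sqrt\Phi\sum_k\mu_k\varsigma_k\big(\E(\chi_k-\chi)^2\big)^{1/2}\le Cs\sqrt\Phi .
\]
Thus $\Phi\le Cs^2+Cs\sqrt\Phi$, which proves the lemma.
\end{proof}

\subsection{A self-normalized estimate}

Let $v_i$ be the $i$-th row of $GU$, and put $x_i=|v_i|^2$ and $\xi_k=\sum_{j\ne k}H_{kj}v_j^{(k)}$. By the Schur formulas,
\begin{equation}\label{v}
v_i=v_i^{(k)}+G_{ik}(U_k+\xi_k)\quad\text{for all }i,\qquad v_k=G_{kk}(U_k+\xi_k).
\end{equation}
The conditional variance of $\xi_k$ is $t_k:=(Px^{(k)})_k$. Our aim is to show that $\|Px\|$ is typically $O(s)$ and $\langle\mu,Px\rangle$ is typically $O(s^2)$.

Let $K\ge1$, $\tau=Ks$ and $\delta=\sigma_*+1/K$. To treat both quantities together, let $\hat P$ be $P$ with an additional row $(P\mu)^t/\tau$, indexed by $0$. Then
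\begin{equation}\label{Phat}
\|\hat P\|\le1+\delta,\qquad \|\hat P\mu\|\le2s,\qquad 0\le\Xi_{ij}\le\delta^2\quad\text{where }\Xi=\hat P^t\hat P .
\end{equation}
Put $f=\hat Px$ and $S=\hat PT$. On $\{\chi>0\}$ we have $T\mu\le C\mu+y$ entrywise. So Lemma \ref{offdiag} gives
\begin{equation}\label{Smu}
\E\chi^2\|S\mu\|^2\le Cs^2,\qquad \E\chi\langle P\mu,T\mu\rangle\le Cs^2 .
\end{equation}

\begin{lemma}\label{increment}
On $\{\chi>0\}$, for each $z$, we have $\|f-f^{(k)}\|^2\le\epsilon_k+C\delta|\xi_k|^4$, where $\epsilon_k\ge0$ and
\[
\sum_k\epsilon_k\le C\big(\|f\|\,\|S\mu\|+\|S\mu\|^2+\delta\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
Put $\alpha_{jk}=\sum_i\hat P_{ji}\overline{G_{ik}}\,v_i$ and $\gamma_k=\sum_j|\alpha_{jk}|^2$. By \eqref{v},
\[
|f_j-f_j^{(k)}|\le2|\alpha_{jk}|\,|U_k+\xi_k|+S_{jk}|U_k+\xi_k|^2 .
\]
Also $\|Se_k\|^2=\langle Te_k,\Xi Te_k\rangle\le C\delta^2$. Hence
\[
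\|f-f^{(k)}\|^2\le C\sum_j\big(\mu_k|\alpha_{jk}|^2+\mu_k^2S_{jk}^2\big)+C\gamma_k|\xi_k|^2+C\delta^2|\xi_k|^4 .
\]
By Cauchy--Schwarz, $|\alpha_{jk}|^2\le f_jS_{jk}$. So the first term, summed over $k$, is at most $C(\langle f,S\mu\rangle+\|S\mu\|^2)$. Next, $\gamma_k=(G^*MG)_{kk}$ with $M_{ii'}=\Xi_{ii'}v_iv_{i'}^*$. Therefore
\[
\sum_k\gamma_k^2\le C\|M\|_{\rm HS}^2\le C\sum_{i,i'}\Xi_{ii'}^2x_ix_{i'}\le C\delta^2\langle x,\Xi x\rangle=C\delta^2\|f\|^2 .
\]
It remains to use $\gamma_k|\xi_k|^2\le\gamma_k^2/\delta+\delta|\xi_k|^4$.
\end{proof}

Rare configurations could dominate the moments of $f$, so we normalize it. Define
\[
R=\tau+\|f\|_\nu,\qquad Q=\frac{\chi f}R,\qquad \phi=\frac{\chi\tau}R,
\]
and let $R_k$, $Q^{(k)}$, $\phi_k$ be the same quantities for $H^{(k)}$. Put
\[
d_k=(\chi_k-\chi)+\chi\,\frac{\|f-f^{(k)}\|_\nu}{\max(R,R_k)},\qquad \zeta_k=\frac{\chi_k|\xi_k|^2}{R_k}.
\]
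Since $|R-R_k|\le\|f-f^{(k)}\|_\nu$, we have
\begin{equation}\label{lip}
\|Q-Q^{(k)}\|_\nu\le2d_k,\qquad |\phi-\phi_k|\le d_k,\qquad (\phi_k-\phi)_+\le d_k\tau/R_k .
\end{equation}
By \eqref{linear}, $\E_k\zeta_k=Q_k^{(k)}=\chi_kt_k/R_k$ and $\E_k\zeta_k^2\le C(Q_k^{(k)})^2$. Consider the finite quantities
\[
\mathcal A=\E\|Q\|_\nu^2,\qquad \mathcal B=\sum_{k=1}^N\E\int\big(Q_k^{(k)}\big)^2d\nu,\qquad \mathcal E=\sum_{k=1}^N\E d_k^2 .
\]

\begin{proposition}\label{self}
There is $\delta_0>0$ such that, if $\delta\le\delta_0$,
\[
\mathcal A+\mathcal B+\mathcal E+\E\int Q_0\,d\nu\le C(K^{-2}+\pi).
\]
\end{proposition}

\begin{proof}
Let $\bar Q=\E Q$. By \eqref{lip} and \eqref{ES},
\begin{equation}\label{AB}
\mathcal B\le2\mathcal A+8\mathcal E,\qquad \mathcal A\le\|\bar Q\|_\nu^2+4\mathcal E .
\end{equation}
To bound $\mathcal E$, use Lemma \ref{increment}, dividing $\epsilon_k$ by $R^2$ and $|\xi_k|^4$ by $R_k^2$. Together with Lemma \ref{cutoff} and \eqref{Smu}, this gives
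\begin{equation}\label{energy}
\mathcal E\le C\big(\pi+K^{-2}+K^{-1}\sqrt{\mathcal A}+\delta(\mathcal A+\mathcal B)\big).
\end{equation}

It remains to bound $\bar Q$. The Laurent coefficients of $m$ are nonnegative, so $|m(z)|\le m(L_2)<1$. Fix $\varepsilon>0$ with $\theta:=(1+\varepsilon)^3m(L_2)^2<1$, and assume $\delta\le\varepsilon$. Let
\[
\mathcal G=\Omega\cap\{R_k\le(1+\varepsilon)R\text{ for all }k\}.
\]
On $\Omega\setminus\mathcal G$ some $d_k$ is at least $\varepsilon/(1+\varepsilon)$. Hence $\PP(\mathcal G^c)\le\pi+C\mathcal E$. On $\mathcal G$, \eqref{v} gives
\begin{equation}\label{xk}
\frac{x_k}R\le\frac{C\mu_k}\tau+(1+\varepsilon)^2|G_{kk}|^2\zeta_k .
\end{equation}
Since $G_{kk}$ is bounded on $\Omega$, Lemma \ref{iso} and Cauchy--Schwarz give
\[
\E\big[1_\Omega|G_{kk}|^2\zeta_k\big]\le m(L_2)^2\,\E Q_k^{(k)}+C\big(\sigma_*\E\zeta_k^2\big)^{1/2}.
\]
By \eqref{lip}, the vector $(\E Q_k^{(k)})_k$ has $\nu$-norm at most $\|\bar Q\|_\nu+2\sqrt{\mathcal E}$. The vector $\omega=\hat P^t\bar Q$ is deterministic and nonnegative. Pair \eqref{xk} with $\omega$, and use \eqref{Phat} and $\|Q\|_\nu\le1$:
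\begin{align*}
\|\bar Q\|_\nu^2=\E\int\langle\bar Q,Q\rangle\,d\nu
&\le\PP(\mathcal G^c)+\E\,1_{\mathcal G}\int\frac{\langle\omega,x\rangle}R\,d\nu\\
&\le\pi+C\mathcal E+\|\bar Q\|_\nu\Big(\frac CK+\theta\big(\|\bar Q\|_\nu+2\sqrt{\mathcal E}\big)+C\sqrt{\sigma_*\mathcal B}\Big).
\end{align*}
As $\theta<1$, this implies $\|\bar Q\|_\nu^2\le C(\pi+K^{-2}+\mathcal E+\delta\mathcal B)$. With \eqref{AB} and \eqref{energy} we obtain
\[
\mathcal A+\mathcal B+\mathcal E\le C\big(\pi+K^{-2}+K^{-1}\sqrt{\mathcal A}+\delta(\mathcal A+\mathcal B)\big).
\]
For small $\delta$ this gives the asserted bound on $\mathcal A+\mathcal B+\mathcal E$. Finally, pairing \eqref{xk} with $P\mu/\tau$ gives
\[
\E\int Q_0\,d\nu\le\PP(\mathcal G^c)+CK^{-2}+CK^{-1}\sqrt{\mathcal B}\le C(K^{-2}+\pi).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{conc}}

The claim is trivial for bounded $K$, so we may assume $\delta\le\delta_0$. By the Schur formulas, on $\{\chi>0\}$,
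\[
F(z)=U^*G^{(k)}(z)U+G_{kk}(z)\big(U_k+\xi_k(\bar z)\big)^*\big(U_k+\xi_k(z)\big).
\]
Let $\varphi$ be a Lipschitz function on $\mathbb C$ with $\varphi(w)=1/w$ for $|w|\ge L_2-L_1$. We compare $F$ with the following function of $H^{(k)}$:
\[
F_k=U^*G^{(k)}U+\varphi\big(z-\E_k[h_k^*G^{(k)}h_k]\big)\,U_k^*U_k .
\]
On $\{\chi_k>0\}$ the conditional variance of $h_k^*G^{(k)}h_k$ is at most $C\langle Pe_k,T^{(k)}Pe_k\rangle\le C\varsigma_k^2$. Using \eqref{schur} and \eqref{linear}, we get on this event
\begin{equation}\label{Fk}
\E_k\big[1_{\{\chi>0\}}\|F-F_k\|_\nu^2\big]\le C\mu_k^2(P_{kk}+\varsigma_k^2)+C\int t_k^2\,d\nu+C\int\mu_kt_k\,d\nu .
\end{equation}
We claim that
\begin{equation}\label{claim}
\tau^{-2}\sum_k\E\big[1_{\{\chi>0\}}\phi_k^2\|F-F_k\|_\nu^2\big]\le C(K^{-2}+\pi).
\end{equation}
The first two terms of \eqref{Fk} contribute at most $CK^{-2}$ and $C\mathcal B$. For the third, \eqref{lip} gives
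\[
\phi_k^2\le2\min(\phi,\phi_k)^2+2d_k^2\tau^2/R_k^2 .
\]
Since $\mu_kt_k\le\langle\mu,Px^{(k)}\rangle=\tau f_0^{(k)}$, we have $\int\mu_kt_k\,d\nu\le\tau R_k$. So the part containing $d_k^2$ contributes at most $C\mathcal E$. On $\{\chi>0\}$, \eqref{v} gives $t_k\le2f_k+4(PT)_{kk}(\mu_k+|\xi_k|^2)$, and $(PT)_{kk}\le C\varsigma_k$. As $\sum_k\mu_kf_k=\tau f_0$,
\[
\tau^{-2}\sum_k\min(\phi,\phi_k)^2\mu_kt_k\le2Q_0+\frac{4\chi\langle P\mu,T\mu\rangle}{\tau^2}+\frac C\tau\sum_k\mu_k\varsigma_k\zeta_k .
\]
Integrate in $\nu$ and take expectations. By \eqref{Smu} and \eqref{basic}, the last two terms give at most $CK^{-2}+CK^{-1}\sqrt{\mathcal B}$. Proposition \ref{self} now proves \eqref{claim}.

The Gaussian kernel is positive definite on any Hilbert space. So there is a map $\Psi$ into a real Hilbert space with $\langle\Psi(E),\Psi(E')\rangle=\exp(-\|E-E'\|_\nu^2/2)$. It is $1$-Lipschitz and takes values in the unit sphere. Put $g=\phi\,\Psi(F/\tau)$ and $g_k=\phi_k\Psi(F_k/\tau)$. Then
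\[
\|g-g_k\|\le d_k+1_{\{\chi>0\}}\phi_k\|F-F_k\|_\nu/\tau .
\]
By \eqref{ES}, \eqref{claim} and Proposition \ref{self}, an independent copy $g'$ satisfies $\E\|g-g'\|^2\le C(K^{-2}+\pi)$.

If $\phi,\phi'\ge1/2$ and $\|F-F'\|_\nu>\tau$, then $\|g-g'\|^2\ge(1-e^{-1/2})/2$. On $\Omega$ we have $\phi+\|Q\|_\nu=1$, so $\PP(\Omega,\phi<1/2)\le4\mathcal A$. Therefore
\[
\PP\big(\Omega\cap\Omega',\ \|F-F'\|_\nu>Ks\big)\le C(K^{-2}+\pi).
\]
On $\Omega\cap\Omega'$ the function $F-F'$ is analytic in $|z|>L$ and vanishes at infinity. Cauchy's formula bounds its supremum over $|z|\ge L'$ by $C\|F-F'\|_\nu$. Rescaling $K$ finishes the proof. \qed

\section{Fluctuations of outliers}\label{sec4}

\subsection{Proof of Theorem \ref{expansion}}

Fix $L''\in(L,L')$ and write $\|E\|_{[t]}=\sup_{|z|\ge t}\|E(z)\|$. Choose $K_0$ large. By Theorem \ref{conc} and Fubini's theorem, for large $N$ there is a deterministic matrix $H^0$ with $\|H^0\|\le L$ such that $F^0=U^*(z-H^0)^{-1}U$ satisfies
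\[
\PP\big(\Omega',\ \|F'-F^0\|_{[L'']}\le K_0s\big)\ge1/2.
\]
Using independence and Theorem \ref{conc} again,
\begin{equation}\label{tail}
\PP\big(\Omega,\ \|F-F^0\|_{[L'']}>Ks\big)\le C(K^{-2}+\pi)\qquad\text{for all }K>0 .
\end{equation}
Together with Lemma \ref{iso} and $s=O(\sigma_*)$, this also gives $\|F^0-mI\|_{[L'']}=O(\sigma_*)$. Put $M_k=U^*H^kU$ and $M_k^0=U^*(H^0)^kU$. By Cauchy's estimate, on $\Omega$ and for all $k$,
\begin{equation}\label{cauchy}
\|M_k-M_k^0\|\le(L'')^{k+1}\|F-F^0\|_{[L'']},\qquad \|M_k^0-c_{k0}I\|\le C(L'')^{k+1}\sigma_* .
\end{equation}

Let $k_N\to\infty$ so slowly that the two errors in Proposition \ref{power}, summed over $k\le k_N$, are $o_{L^2}(s)$ and $o(\sigma_*)$. Define
\[
\bar F(z)=\sum_{k\le k_N}\bar M_kz^{-k-1}+\sum_{k>k_N}M_k^0z^{-k-1}.
\]
We compare Laurent coefficients in the two asserted expansions. On $\Omega$ we have $\hat H=H$, so the terms with $k\le k_N$ agree up to the required errors. For $|z|\ge L'$, \eqref{cauchy} shows that the terms with $k>k_N$ sum to $o_\PP(s)$ in $F-\bar F$, and to $o(\sigma_*)$ in $\bar F-mI$. The same holds for the tails of $\sum_jm^{j+1}Y_j$ and $m^4U^*\Theta U$, by \eqref{Ybound}, $c_{kj}\le2^{k+1}$ and $L'>2$. \qed

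\subsection{Proof of Theorem \ref{main}}

\noindent{\bf Step 1: An effective $q\times q$ matrix.} Fix $L'\in(L,\rho_a)$. Let $\mathcal C\subset\{\Re z>L'\}$ be a small circle centered at $\rho_a$, whose closed disc contains no other limiting outlier location. On $\Omega$, for $|z|>L$,
\[
\det(z-X)=\det(z-H)\det(I-\Lambda_NF),\qquad U^*(z-X)^{-1}U=F(I-\Lambda_NF)^{-1}.
\]
The zeros of $\det(I-m\Lambda_\infty)$ outside $[-2,2]$ are the $\rho_{a_j}$ with $|a_j|>1$, and $\|X\|\le C$ on $\Omega$. Suppose that $N$ is large and $\|F-mI\|_{[L']}$ is below a small constant; this has probability tending to one. By Rouch\'e's theorem, $X$ then has $q$ eigenvalues inside $\mathcal C$ and $\ell$ to its right.

For an $r\times r$ matrix $\Lambda$ and a continuous $r\times r$ matrix function $E$ on $\mathcal C$, with $(\Lambda,E)$ uniformly close to $(\Lambda_\infty,mI)$, define
\[
I_n(\Lambda,E)=\frac1{2\pi i}\oint_{\mathcal C}(z-\rho_a)^n\big[E(I-\Lambda E)^{-1}\big]_{JJ}\,dz,\qquad
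\mathcal H(\Lambda,E)=\rho_aI+I_0^{-1/2}I_1I_0^{-1/2}.
\]
We have $m(\rho_a)=1/a$ and $m'(\rho_a)=-1/(a^2-1)$. So at $(\Lambda_\infty,mI)$ we find $I_0=(1-a^{-2})I$ and $I_1=0$. Thus $\mathcal H$ is continuously differentiable near this point. Its derivative there in the variable $E$, in a direction $\Delta$ analytic on the closed disc, is
\begin{equation}\label{derivative}
\frac1{1-a^{-2}}\cdot\frac1{2\pi i}\oint_{\mathcal C}\frac{(z-\rho_a)\Delta_{JJ}(z)}{(1-am(z))^2}\,dz=(a^2-1)\Delta_{JJ}(\rho_a).
\end{equation}

Let $O$ be the $q\times q$ matrix of inner products of the columns of $V$ with orthonormal eigenvectors of $X$ for $\lambda_{\ell+1},\dots,\lambda_{\ell+q}$. Then $I_n(\Lambda_N,F)=O\diag((\lambda_{\ell+j}-\rho_a)^n)O^*$. Since $(OO^*)^{-1/2}O$ is unitary, these $q$ outliers are exactly the eigenvalues of $\mathcal H(\Lambda_N,F)$.

\smallskip
\noindent{\bf Step 2: The limit law.} Put $D_N=\mathcal H(\Lambda_N,\bar F)$, which is Hermitian because $\bar F(\bar z)=\bar F(z)^*$. A residue computation gives $\mathcal H(\Lambda_N,mI)=\diag(\rho_{a_{j,N}})_{j\in J}$. Theorem \ref{expansion}, \eqref{derivative} and the continuity of the derivative now give \eqref{center} and
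\[
\mathcal H(\Lambda_N,F)=D_N+(1-a^{-2})\tilde Z+o_\PP(s),\qquad \tilde Z=\sum_{j\ge1}a^{1-j}(Y_j)_{JJ}.
\]

Let $B$ be a Hermitian $q\times q$ matrix, real if $\beta=1$. By \eqref{Z}, $\tr(BV^*H^{\rm G}V)$ is centered Gaussian with variance
\[
\frac2\beta\sum_{j\ge3}a^{2-2j}\sum_{x,x'}|(VBV^*)_{xx'}|^2(P^j)_{xx'} .
\]
The inner sum is at most $Cs^2$ for every $j$. With \eqref{Ybound}, this shows that $Z_N/s$ and $\tilde Z/s$ are bounded in $L^2$, and that the terms with $j>n$ are uniformly negligible as $n\to\infty$. Apply Proposition \ref{clt} with $B_j=a^{1-j}B$, padded with zeros, and then let $n\to\infty$. We obtain $\dbl(\tr B\tilde Z/s,\tr BZ_N/s)\to0$. Tightness and the Cram\'er--Wold device give $\dbl(\tilde Z/s,Z_N/s)\to0$. The ordered eigenvalues of $D_N/s+M$ are Lipschitz in the Hermitian matrix $M$, uniformly in $N$. This proves \eqref{mainlimit}.

\smallskip
\noindent{\bf Step 3: Centering by the mean.} Let $q=1$ and $\lambda=\lambda_{\ell+1}(X)$. For large $N$, on $\Omega$,
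\[
|\lambda-D_N|\le C\min\big(1,\|F-\bar F\|_{[L']}\big).
\]
This follows from Step 1 if the norm is small, and from $\|X\|\le C$ otherwise. Both $F-\bar F$ and $F-F^0$ are $O_\PP(s)$, so $\|\bar F-F^0\|_{[L']}=O(s)$. Integrating \eqref{tail} over $K$ up to $C/s$ gives
\[
\E\big[1_\Omega(|\lambda-D_N|/s-K_1)_+\big]\le C/K_1+C\pi/s\qquad(K_1\ge1).
\]
Suppose $\pi=o(s)$. Since $Z_N/s$ is centered and bounded in $L^2$, this bound and \eqref{mainlimit} yield $\E[\lambda\mid\Omega]=D_N+o(s)$. \qed

\subsection{Proofs of the applications}

By \eqref{Ybound} and Proposition \ref{clt}, the variables $\|Z_N\|^2/s^2$ are uniformly integrable. So means and variances pass to subsequential limits of $Z_N/s$.

\begin{proof}[Proof of Proposition \ref{propZ}]
(i) Use Proposition \ref{clt} with the open walks of length two declared long. Each short walk then involves a single edge, so $y$ is a sum of independent variables indexed by edges. The term of $\{i,j\}$ is a variable with uniformly integrable square, multiplied by
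\[
s^{-1}\big((\mu_iP_{ij}\mu_j)^{1/2}+(\mu_i+\mu_j)P_{ij}\big).
\]
These coefficients have bounded sum of squares. They tend to zero uniformly, because $\mu_iP_{ij}\le(P\mu)_j$. Lindeberg's theorem applies.

(ii) By symmetry, $Y_1$ and $Y_2$ are uncorrelated. By orthogonality and the assumed lower bounds, $\E Y_j^2\ge c\sum_{\bi\in\mathcal W_j}w(\bi)^2$ for $j=1,2$. These two sums are $\langle\mu,P\mu\rangle$ and at least $\|P\mu\|^2-2\sigma_*^2s^2$. Hence $\liminf\E Z_N^2/s^2>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corlocal}]
Here $V^*\Theta V=O(\sigma_*^3)$, so $D_N=\rho_aI+o(\sigma_*)$. As $s=O(\sigma_*)$, it suffices to find the limit of $Z_N/\sigma_*$. For $i,j\le r$,
\[
(H^2-\E H^2)_{ij}=\sum_{y>r}\sigma_{iy}\sigma_{jy}(W_{iy}W_{yj}-\delta_{ij})+O_{L^2}(\sigma_*^2).
\]
The summands are independent in $y$ and independent of $(H_{ij})_{i,j\le r}$. We have $\sigma_{iy}\sigma_{jy}=o(\sigma_*)$ and $\sum_yP_{iy}P_{jy}\le\sigma_*^2$, so Lindeberg's theorem applies on the scale $\sigma_*$. The entries of the sum with $i\le j$ are uncorrelated. Up to $O(\sigma_*^4)$, their variances are $(P^2)_{ij}$ for $i\ne j$ and $\sum_yP_{iy}^2(\E|W_{iy}|^4-1)$ for $i=j$. When $\beta=2$, the square of each off-diagonal entry has mean zero. Dividing by $a$ and adding the corners of $H$ and $H^{\rm G}$ gives the stated matrix.
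\end{proof}

\begin{proof}[Proof of Corollary \ref{corflat}]
Here $P\mu=\mu=N^{-1}\mathbf 1$ and $s^2=2/N$, so Proposition \ref{propZ}(i) applies. The closed walks of length two have total variance $O(\sigma_*^2/N)$. The sum $Y_1$ and the sum over open walks of length two are uncorrelated, and each has variance $\frac2{\beta N}(1+O(\sigma_*^2))$. Including $H^{\rm G}$, we get $N\E Z_N^2\to\frac2\beta\sum_{j\ge1}a^{2-2j}=\frac2\beta(1-a^{-2})^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corchi}]
Since $\sigma_*^2\log N\to0$, \eqref{hyp} holds by Remark \ref{remsparse}. We have $P^k=(1-\epsilon^k)N^{-1}\mathbf 1\mathbf 1^t+\epsilon^k\Pi^k$. Hence $s\sim\epsilon$, and \eqref{Z} gives $Z_N=a^{-1}\epsilon(W_{12}^2-1)+O_{L^2}(N^{-1/2}+\epsilon^{3/2})$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{iso}}\label{app}

Fix $L_0\in(L,L'')$. Let $z$ be non-real with $|z|\ge L_0$, and put $\eta=\min(1,|\Im z|)$, so that $\|G\|\le1/\eta$. We write $b\lesssim b'$, or $b=O_\eta(b')$, if $|b|\le C\eta^{-C}b'$.

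For $e=\{i,j\}$, let $H_e$ be the part of $H$ in positions $(i,j)$ and $(j,i)$, and let $G^e=(z-H+H_e)^{-1}$. Then
\begin{equation}\label{edge}
G-G^e=G^eH_eG=GH_eG^e=G^eH_eG^e+G^eH_eGH_eG^e .
\end{equation}
Put $v=Gu'$ and $\tilde v=G^*u$, define $v^e,\tilde v^e$ likewise from $G^e$, and write $|v|_e=|v_i|+|v_j|$. By \eqref{edge},
\[
\|v-v^e\|\le\eta^{-1}|H_{ij}|\min(|v|_e,|v^e|_e),
\]
and likewise for $\tilde v$. The event $\{|H_{ij}|\le C\sigma_{ij}\}$ has probability at least $1/2$ and is independent of $G^e$. So, at the cost of a factor $2$, the expectation of a nonnegative function of $G^e$ may be restricted to this event. There $\|v-v^e\|\lesssim\sigma_{ij}|v|_e$. We use this to replace $v^e,\tilde v^e$ by $v,\tilde v$ in upper bounds.

\smallskip
\noindent{\bf Variance.} By \eqref{edge},
\[
|u^*(G-G^e)u'|\le|H_{ij}|\big(|\tilde v_i^e||v_j^e|+|\tilde v_j^e||v_i^e|\big)+\eta^{-1}|H_{ij}|^2|\tilde v^e|_e|v^e|_e .
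\]
The Efron--Stein inequality over edges therefore gives
\begin{equation}\label{var}
\Var(u^*Gu')\lesssim\E\sum_{i,j}\Big(P_{ij}|\tilde v_i|^2|v_j|^2+P_{ij}^2|\tilde v|_{\{i,j\}}^2|v|_{\{i,j\}}^2\Big)\lesssim\sigma_*^2 .
\end{equation}

\noindent{\bf Mean.} For $i\ne j$, insert the last form of \eqref{edge} into $\E[H_{ij}v_j]$, and then replace $G^e$ by $G$. This gives
\[
\E[H_{ij}v_j]=P_{ij}\E[G_{jj}v_i]+\E[H_{ij}^2]\,\E[G_{ji}v_j]+O_\eta\big(\sigma_{ij}^3\E|v|_e\big).
\]
For $i=j$, both $\E[H_{ii}v_i]$ and $P_{ii}\E[G_{ii}v_i]$ are $O_\eta(P_{ii}\E|v_i|)$. Multiply by $\bar u_i$ and sum over $i,j$. The errors sum to $O_\eta(\sigma_*)$, since $\sum P_{ij}|u_i|(|v_i|+|v_j|)\le2\|v\|$. So do the terms containing $\E[H_{ij}^2]$, since the matrix $(P_{ij}|G_{ji}|)$ has row and column sums at most $\sigma_*/\eta$. By \eqref{var}, we may replace $G_{jj}$ by $g_j:=\E G_{jj}$ at the same cost. As $HG=zG-I$ and $u,u'$ are arbitrary,
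\begin{equation}\label{dyson}
\big\|\big(z-\diag(Pg)\big)\E G-I\big\|\le\epsilon(z):=C\eta^{-C}\sigma_* .
\end{equation}

Let $\gamma(z)=\max_j|g_j-m|$. The diagonal entries of \eqref{dyson} and $z=m+1/m$ give
\[
\gamma\le m(L_0)^2\gamma+\gamma^2+\epsilon(z).
\]
Along the ray $\{tz:t\ge1\}$, $\epsilon$ does not increase, while $\gamma$ is continuous and tends to zero. Hence $\gamma(z)\le C\epsilon(z)$ if $\epsilon(z)$ is below a small constant. Otherwise $\gamma\le2/\eta\le C\epsilon(z)/\eta$. In both cases $\gamma\lesssim\sigma_*$, and \eqref{dyson} gives $\|\E G-mI\|\lesssim\sigma_*$. With \eqref{var}, we conclude that for some absolute integer $n$,
\[
\E|u^*Gu'-m\,u^*u'|\le C\eta^{-n}\sigma_* .
\]

\noindent{\bf Crossing the real axis.} On $\Omega$, the function $h(z)=(1-L_0^2/z^2)^n(u^*Gu'-m\,u^*u')$ is analytic in $|z|>L$ and vanishes at infinity. On the circle $|z|=L_0$ we have $|1-L_0^2/z^2|=2|\Im z|/L_0\le2\eta$. So $\E[1_\Omega|h(z)|]\le C\sigma_*$ on this circle. Cauchy's formula bounds $\sup_{|z|\ge L''}|h|$ by a constant times the average of $|h|$ over the circle. Since $|1-L_0^2/z^2|$ is bounded below for $|z|\ge L''$, the lemma follows. \qed

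\end{document}
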